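# Global structure of the reduced spaces of a symplectic action of a unimodular group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ortega and Ratiu showed that, for a free proper symplectic action, reduction by the cylinder valued momentum map gives Poisson manifolds whose symplectic leaves are the optimal reduced spaces. We determine the global structure for proper cocompact actions, free or not, of any connected unimodular Lie group. Every Poisson reduced space is connected and is the closure of a single optimal reduced space, and the momentum image has a convex polytope as its orbit space. We also show that the properness hypothesis of optimal reduction holds automatically for every proper symplectic action.

## 1. Introduction

### Setting

Manifolds and Lie groups are second countable. Let a Lie group $G$ act properly by symplectomorphisms on a connected symplectic manifold $(M,\omega)$. The formula $\langle\alpha,\xi\rangle=\iota_{\xi_M}\omega$ defines a closed $\mathfrak g^*$-valued one-form $\alpha$. Its period group $\mathcal H\subset\mathfrak g^*$ is the *Hamiltonian holonomy*, and it need not be closed. Let $W$ be its linear span.

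Let $p:\tilde M\to M$ be the connected cover with deck group $\mathcal H$ defined by the period homomorphism. Then
$$p^*\alpha=dJ,\qquad J:\tilde M\to\mathfrak g^*,\qquad J(hx)=J(x)+h\quad(h\in\mathcal H).$$
The map $J$ induces the *cylinder valued momentum map* $\mathbf K:M\to\mathfrak g^*/\overline{\mathcal H}$ of [CDM]. It is equivariant for an affine action of $G$, and the *Poisson reduced spaces* are
$$M^{[\mu]}=\mathbf K^{-1}([\mu])/G_{[\mu]}.$$
If $G$ is connected, its universal cover $\tilde G$ acts on $\tilde M$, and $J$ is equivariant for Souriau's affine action of $\tilde G$ on $\mathfrak g^*$.

The Hamiltonian vector fields of $G$-invariant functions span an integrable distribution. Its leaves $L_\rho$ are the level sets of the optimal momentum map. If $G_\rho$ is the stabilizer of $L_\rho$, the *optimal reduced space* is $M_\rho=L_\rho/G_\rho$.

### Previous results

The main theorem of Ortega and Ratiu [OR1] concerns free actions. It says that $M^{[\mu]}$ is a Poisson manifold, relates it to foliation reduction, and identifies its symplectic leaves with the spaces $M_\rho$. The last statement assumes, as in [O], that $G_\rho$ acts properly on $L_\rho$. The sequel [OR2] gives stratifications for non-free actions. These theorems do not say whether $M^{[\mu]}$ is connected, or how much of it a leaf fills.

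The global results known to me cover three situations.

* **Compact groups.** Connectedness of momentum fibres and convexity are due to Atiyah, Guillemin–Sternberg and Kirwan [Ki] in the Hamiltonian case. For non-Hamiltonian actions see Benoist [B], Giacobbe [Gi] and, with closed holonomy, Birtea–Ortega–Ratiu [BOR].
* **Noncompact groups with a restricted momentum image.** Weinstein [We] proved connectedness and convexity for semisimple $G$, *assuming* that the momentum map is proper into a suitable open set of elements with compact stabilizer. Compact stabilizers are also assumed for cocompact actions in [Ho]. Special classes of coadjoint orbits are treated in [HNP].
* **Simply transitive actions.** By Lichnerowicz and Medina [LM], a unimodular group with a left invariant symplectic form is solvable, and its natural affine structure is complete.

### New results

Let $\mathfrak r$ be the radical of $\mathfrak g$. For connected $G$, let $\pi:G\to\operatorname{Int}(\mathfrak g/\mathfrak r)$ be the natural map onto the adjoint group. Let $G'$ be the preimage of a maximal compact subgroup. Thus $G'=G$ when $G$ is compact or solvable.

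**Theorem 1.** *Let $G$ be connected and unimodular, and let it act properly and symplectically on a connected manifold $M$ with $M/G$ compact.*

**(a)** *The fibres of $J$ are connected.*

**(b)** *For every $\mu$, the set $p(J^{-1}(\mu))$ is dense in $\mathbf K^{-1}([\mu])$. All fibres of $\mathbf K$ and all spaces $M^{[\mu]}$ are connected.*

**(c)** *Every nonempty $M^{[\mu]}$ contains a dense optimal reduced space.*

**(d)** *We have $M=G\times_{G'}Y$ for a connected symplectic submanifold $Y$, and restriction to $\mathfrak g'$ is injective on $J(p^{-1}Y)$. Some subset of $J(p^{-1}Y)$ meets every $\tilde G\times W$-orbit in $J(\tilde M)$ exactly once and restricts to a compact convex polytope in $\mathfrak g'^*$. Here $W$ acts by translations, and it preserves $J(\tilde M)$.*

**(e)** *Suppose that the action is free. Then $G$ is solvable, and $J$ and $\mathbf K$ are surjective fibre bundles. Every symplectic leaf of $M^{[\mu]}$ is dense. The spaces $M^{[\mu]}$ are mutually diffeomorphic, and so are the spaces $M_\rho$. Every continuous function conserved by all $G$-invariant Hamiltonian flows is a function of $\mathbf K$.*

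There is no assumption on $\mathcal H$, on the momentum image, or on properness of a momentum map. For compact $G$, parts (a) and (d) belong to the known theory above. The advance is the passage to all connected unimodular groups, which include the nilpotent and the reductive ones, together with the consequences for reduction. For semisimple $G$, the proof shows that cocompactness forces the compact stabilizer assumption of [We, Ho]. Section 9 shows that unimodularity and cocompactness cannot be dropped.

The second result removes a hypothesis from [OR1] for all proper actions.

**Theorem 2.** *For any proper symplectic action of any Lie group, $G_\rho$ acts properly on $L_\rho$ for every $\rho$, both being given their initial manifold structures. Hence, by [O, Theorem 3.1], every $M_\rho$ is a symplectic manifold.*

Example 3.5 of [O] is presented as a counterexample to this properness. The convergence used there holds in $M$, but not in the manifold topology of the leaf. In that example $L_\rho\cong\mathbb R^2$, and $G_\rho\cong\mathbb Z^2$ acts as the deck group of a covering.

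The main step in Theorem 1 is a volume argument which forces the momentum of $[\mathfrak g,\mathfrak r]$ to lie in orbits that are affine subspaces (§3). This lets us build a new Hamiltonian action of a compact group, to which a local-to-global argument applies.

## 2. Proof of Theorem 2

Let $\hat G$ be the group of pairs consisting of an element $g\in G$ and a lift of $g$ to $\tilde M$. Lifts exist because $\alpha$ is equivariant. The group $\hat G$ covers $G$, with kernel $\mathcal H$ in the discrete topology. It acts properly on $\tilde M$, since $G$ and the deck group act properly. It has momentum map $J$, and $\hat G_x\cong G_{p(x)}$.

By [OR3, Theorem 2.5.10], the differentials of invariant functions at $m$ form the space $((\mathfrak g\cdot m)^\circ)^{G_m}$. So the distribution defining the $L_\rho$ lifts to $(\ker dJ_x)^{\hat G_x}$.

Let $\tilde M_H$ be the submanifold of points with stabilizer exactly $H$. On it, $J$ has constant rank $\dim(\mathfrak h^\circ)^H$, and the kernel of its differential is $(\ker dJ_x)^H$. The leaves in $\tilde M$ are therefore the components of the sets $J^{-1}(\mu)\cap\tilde M_H$. They are embedded and locally closed.

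Since $\alpha$ vanishes on $L_\rho$, the leaf $L_\rho$ lifts diffeomorphically to such a leaf $\tilde L$. The lifts $h\tilde L$, $h\in\mathcal H$, are distinct. Hence the stabilizer $\hat G_{\tilde L}$ maps bijectively onto $G_\rho$.

The stabilizer of a locally closed set is closed: it is the intersection of the stabilizers of two closed sets, the closure and the closure minus the set. So $\hat G_{\tilde L}$ is a Lie group acting properly on $\tilde L$. A second countable immersed subgroup is initial, so $\hat G_{\tilde L}\to G_\rho$ is an isomorphism of Lie groups. ∎

## 3. Flat orbits

In §§3–8 we assume the hypotheses of Theorem 1. Fix a Levi decomposition $\mathfrak g=\mathfrak r\rtimes\mathfrak s$, so that $\tilde G=\tilde R\rtimes\tilde S$. Put
$$\mathfrak n=[\mathfrak g,\mathfrak r].$$
Elements of $\mathfrak n$ are ad-nilpotent, and $[\mathfrak g,\mathfrak g]=\mathfrak s+\mathfrak n$. Commutators of symplectic vector fields are Hamiltonian, so
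$$W\subset[\mathfrak g,\mathfrak g]^\circ.$$
Translations by $[\mathfrak g,\mathfrak g]^\circ$ commute with the affine action of $\tilde G$. Translations by $\mathfrak n^\circ$ commute with that of $\tilde R$.

Write $\xi\cdot\mu$ for the infinitesimal affine action. We use the standard identities
$$\operatorname{im}dJ_x=\mathfrak g_{p(x)}^\circ,\qquad \langle\eta\cdot\mu,\xi\rangle=-\langle\xi\cdot\mu,\eta\rangle. \tag{1}$$
In the second, the left side equals $\omega(\xi_M,\eta_M)$ at $\mu=J(x)$, and it changes by $\langle\lambda,[\xi,\eta]\rangle$ when $\lambda$ is added to $\mu$.

Let
$$\mathfrak z=\sum_{m\in M}\mathfrak n\cap\mathfrak g_m .$$
If $\xi\in\mathfrak n\cap\mathfrak g_m$, then $\operatorname{ad}\xi$ is both nilpotent and semisimple, so $\xi$ is central. It acts on $\mathfrak g^*$ by a translation with a fixed point, hence trivially. By (1), the map $\mu\mapsto\mu|_{\mathfrak z}$ is $\tilde G$-invariant.

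The map $J|_{\mathfrak n}$ descends to $j:M\to\mathfrak n^*$, which is equivariant for an affine action of $G$. This action preserves each affine space
$$F_c=\{\nu\in\mathfrak n^*:\nu|_{\mathfrak z}=c\},\qquad c\in\mathfrak z^*.$$
Put $z=j|_{\mathfrak z}:M\to\mathfrak z^*$.

**Lemma 3.** *Let $c\in z(M)$, and let $\nu\in F_c$ be fixed by a maximal compact subgroup $K\subset G$. Then $G\nu$ is open in $F_c$.*

*Proof.* **Step 1: a smooth level set.** Choose $m_0\in z^{-1}(c)$ such that $\mathfrak z_0=\mathfrak n\cap\mathfrak g_{m_0}$ has maximal dimension. Let $M_0$ be the component through $m_0$ of the zero set of $\mathfrak z_0$. It is a component of the fixed set of the central torus $\overline{\exp\mathfrak z_0}$, so it is a closed invariant symplectic submanifold.

Put $Z=M_0\cap z^{-1}(c)$. By maximality,
$$\mathfrak n\cap\mathfrak g_y=\mathfrak z_0\qquad(y\in Z). \tag{2}$$
Thus $c$ is a regular value of $z:M_0\to c+\mathfrak z_0^\circ$. So $Z$ is a closed invariant submanifold, and $\omega_Z=\omega|_Z$ has kernel $\mathfrak z\cdot y$ at $y$. Write $k=\dim\mathfrak z/\mathfrak z_0$ and $\dim Z=2d+k$.

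Call a form on $Z$ *horizontal* if its contractions with $\mathfrak z$ vanish. Choose an invariant Riemannian metric. Orthogonal projection onto $\mathfrak n\cdot y$ gives an equivariant form $\theta\in\Omega^1(Z;\mathfrak n/\mathfrak z_0)$ with $\theta(\xi_Z)=\xi \bmod \mathfrak z_0$ for $\xi\in\mathfrak n$. Projection onto $\mathfrak z\cdot y$ gives invariant one-forms $\beta_1,\dots,\beta_k$ whose differentials are horizontal. With $\beta=\beta_1\wedge\dots\wedge\beta_k$, the form $\omega_Z^d\wedge\beta$ is an invariant volume form. We use it to orient $Z$.

**Step 2: Stokes' formula.** By properness and cocompactness there is $\chi\in C_c^\infty(Z)$ with $\chi\ge0$ and $\int_Gg^*\chi\,dg=1$. By unimodularity, also $\int_G(g^{-1})^*\chi\,dg=1$. For an invariant form $\sigma$ of degree $\dim Z-1$ we obtain
$$\int_Z\chi\,d\sigma=-\int_G\!\int_Z(g^*\chi)\,d\chi\wedge\sigma\,dg=-\int_Z\chi\;d\Big(\int_G(g^{-1})^*\chi\,dg\Big)\wedge\sigma=0. \tag{3}$$

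**Step 3: moving the momentum into one orbit.** By Abels' theorem [A], a proper action of a connected Lie group admits a smooth equivariant map to $G/K$. Composing with $gK\mapsto g\nu$ gives an equivariant map $j':Z\to F_c$ with image $G\nu$.

The difference $j-j'$ annihilates $\mathfrak z$. Hence $\vartheta=\langle j-j',\theta\rangle$ is a well defined invariant horizontal one-form. Put $\omega'=\omega_Z+d\vartheta$. Cartan's formula gives
$$\iota_{\xi_Z}\omega'=d\langle j',\xi\rangle\qquad(\xi\in\mathfrak n). \tag{4}$$
In particular $\omega'$ is horizontal.

We have $\omega'^d-\omega_Z^d=d\tau$, where $\tau=\vartheta\wedge\sum_{i=0}^{d-1}\omega'^i\wedge\omega_Z^{d-1-i}$ is invariant and horizontal. Each $\tau\wedge d\beta_i$ is horizontal of degree $2d+1$, so it is zero. Therefore $d\tau\wedge\beta=d(\tau\wedge\beta)$, and (3) gives
$$\int_Z\chi\,\omega'^d\wedge\beta=\int_Z\chi\,\omega_Z^d\wedge\beta>0.$$
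So at some point $y$ the kernel of $\omega'$ is exactly $\mathfrak z\cdot y$.

Suppose that $\xi\in\mathfrak n$ annihilates the image of $dj'_y$. By (4), $\xi_Z(y)\in\mathfrak z\cdot y$, and then $\xi\in\mathfrak z$ by (2). Thus $j':Z\to F_c$ is a submersion at $y$, and the orbit $G\nu$ is open. ∎

The use of the algebraic hull in the next proof is modelled on the work of Goldman and Hirsch on affine manifolds with parallel volume [GH].

**Proposition 4.** *There is an open set $O\subset\mathfrak z^*$ containing $z(M)$ such that $G$ is transitive on $F_c$ for all $c\in O$.*

*Proof.* Let $\mathbf G$ be the real Zariski closure of the image of $G$ in $\operatorname{Aff}(\mathfrak n^*)\subset GL(\mathfrak n^*\oplus\mathbb R)$. It preserves each $F_c$. By Mostow [Mo], $\mathbf G=\mathbf U\rtimes\mathbf L$, where $\mathbf U$ is unipotent and $\mathbf L$ is completely reducible and contains the image of $K$.

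By complete reducibility, the invariant surjection $\mathfrak n^*\oplus\mathbb R\to\mathfrak z^*\oplus\mathbb R$ has an $\mathbf L$-equivariant section. So there are $\mathbf L$-fixed points $\nu_0(c)\in F_c$ depending affinely on $c$. Let $O$ be the set of $c$ for which $G\nu_0(c)$ is open in $F_c$. This is an open rank condition, and $z(M)\subset O$ by Lemma 3.

For $c\in O$, the orbit $\mathbf G\nu_0(c)=\mathbf U\nu_0(c)$ is open in $F_c$. It is also closed, as are all orbits of connected unipotent linear groups [CG, Theorem 3.1.4]. So $\mathbf G$ is transitive on $F_c$.

The group $\mathbf G$ normalizes the Lie algebra of the image of $G$, since this is a Zariski closed condition. It therefore permutes the $G$-orbits in $F_c$ transitively. All these orbits are open, so there is only one. ∎

## 4. Removing the radical

Call a subalgebra $\mathfrak c=\mathfrak s\oplus\mathfrak t$ *admissible* if:

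* $\mathfrak z\subset\mathfrak t\subset\mathfrak r$ and $[\mathfrak c,\mathfrak t]=0$;
* $\mathfrak g$ is a semisimple $\mathfrak c$-module;
* the affine action of $\mathfrak c$ on $\mathfrak g^*$ has a fixed point.

For example, $\mathfrak s\oplus\mathfrak z$ is admissible, by Weyl's theorem and Whitehead's lemma.

Fix an admissible $\mathfrak c$. Adding a constant to $J$ does not affect Theorem 1, so we may assume that $\mathfrak c$ fixes $0$. Choose a $\mathfrak c$-invariant complement of $\mathfrak z$ in $\mathfrak g$. Extension by zero gives a linear map $\nu:\mathfrak z^*\to\mathfrak g^*$ with $\mathfrak c\cdot\nu(c)=0$. Put
$$\Omega=\{\mu\in\mathfrak g^*:\mu|_{\mathfrak z}\in O\},\qquad \Sigma=\nu(O)+\mathfrak n^\circ .$$
The set $\Omega$ is open and invariant, and it contains $J(\tilde M)$. The set $\Sigma$ is invariant under the connected subgroup of $\tilde G$ with Lie algebra $\mathfrak c$.

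Let $c\in O$. Since $\tilde S$ fixes $\nu(c)$, Proposition 4 shows that $\tilde R$ is transitive on $F_c$. The stabilizer $R_c\subset\tilde R$ of $\nu(c)|_{\mathfrak n}$ is **connected**, because $F_c$ is simply connected.

For $\mu\in\nu(c)+\mathfrak n^\circ$ and $\eta\in\mathfrak r$, identity (1) gives
$$\eta\cdot\mu=\eta\cdot\nu(c)\in\mathfrak c^\circ. \tag{5}$$
The group $R_c$ acts on $\nu(c)+\mathfrak n^\circ$ by translations. By connectedness and (5), these translations form a linear subspace
$$D_c\subset E:=(\mathfrak c+\mathfrak n)^\circ. \tag{6}$$

**Lemma 5.** *There is a smooth $\tilde R$-invariant map $\Phi:\Omega\to\mathfrak c^*$ with $\Phi(\mu)=\mu|_{\mathfrak c}$ on $\Sigma$. It has the following properties.*

1. *It is $\tilde S$-equivariant.*
2. *$\Phi(\mu+\lambda)=\Phi(\mu)+\lambda|_{\mathfrak c}$ for all $\lambda\in\mathfrak n^\circ$.*
3. *At each point of $\Sigma$, $d\Phi$ is the restriction map $\mathfrak g^*\to\mathfrak c^*$.*

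*Proof.* By transitivity on the $F_c$, the action map $\tilde R\times\Sigma\to\Omega$ is a surjective submersion. If $\mu$ and $r\mu$ both lie in $\Sigma$, then $r\in R_c$ for $c=\mu|_{\mathfrak z}$, so $(r\mu)|_{\mathfrak c}=\mu|_{\mathfrak c}$ by (6). Hence $\Phi(r\mu)=\mu|_{\mathfrak c}$ is well defined and smooth.

Property 1 holds because $\tilde S$ preserves $\Sigma$ and normalizes $\tilde R$. Property 2 holds because translations by $\mathfrak n^\circ$ preserve $\Sigma$ and commute with $\tilde R$. For property 3, the two linear maps agree on $T_\mu\Sigma$, and both vanish on $\mathfrak r\cdot\mu$, by invariance and (5). These two subspaces span $\mathfrak g^*$. ∎

## 5. A local-to-global lemma

We need a form of the local-to-global principle of [CDM, HNP, B] in which a cocompact symmetry replaces properness. The proof uses Birkhoff's midpoint shortening.

For a continuous map $\psi$ from a manifold to a Euclidean space, call an open set $U$ a *chart* if $\psi(U)$ is convex and locally closed, and $\psi:U\to\psi(U)$ is open with connected fibres.

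**Lemma 6.** *Let $N$ be a connected Riemannian manifold covered by charts for $\psi$. Let $\Gamma$ be a group of isometries with $N=\Gamma N_0$ for some compact set $N_0$. Suppose that $\psi\circ\gamma-\psi$ is constant for each $\gamma\in\Gamma$. Then $\psi(N)$ is closed and convex, and $\psi:N\to\psi(N)$ is open with connected fibres.*

*Proof.* **Uniform charts.** Cover $N_0$ by finitely many compact sets $N_i$, each contained in a chart $U_i$. Choose $\delta>0$ with $B(x,2\delta)\subset U_i$ for all $x\in N_i$. Let $B_x$ be the closed Euclidean ball of radius $\varepsilon$ about $\psi(x)$.

For small $\varepsilon$ and all $x\in N_i$, the set $\psi(U_i)\cap B_x$ is compact and lies in $\psi(B(x,\delta))$. Compactness follows from local closedness. If the inclusion failed for every $\varepsilon$, there would be $x\in N_i$ and points of $\psi(U_i)\setminus\psi(B(x,\delta/2))$ tending to $\psi(x)$, contrary to openness.

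Using $\Gamma$, assign to every $x\in N$ a chart $U_x\supset B(x,2\delta)$ such that
$$\Delta_x:=\psi(U_x)\cap B_x$$
is compact, convex and contained in $\psi(B(x,\delta))$.

**Adjacency.** Let $Q$ be the set of connected components of fibres of $\psi$. Let $Q_x\subset Q$ consist of those that meet $U_x$ and lie over $B_x$. Then $\psi:Q_x\to\Delta_x$ is bijective, and each member of $Q_x$ meets $B(x,\delta)$. So $Q_x$ and $Q_y$ agree over $B_x\cap B_y$ whenever $d(x,y)<\delta$. Consequently, if $T\subset N$ is connected, the sets $Q_y$ with $y\in T$ all agree over $\bigcap_{y\in T}B_y$.

Taking for $T$ the component $q\in Q$ that contains $x$, we see that $Q_x$ depends only on $q$. We write $Q_q$ and $B_q$, and call the members of $Q_q$ *adjacent* to $q$.

If $q'\in Q_q$, take for $T$ the preimage in $U_x$ of the segment $[\psi(q),\psi(q')]$. It is connected, since it maps openly onto the segment with connected fibres. So $Q_q$ and $Q_{q'}$ agree over $B_q\cap B_{q'}$. It follows that adjacency is symmetric, and that

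$(*)$ if $q',q''$ are adjacent to $q$ and $|\psi(q')-\psi(q'')|\le\varepsilon$, then $q'$ is adjacent to $q''$.

**Shortening.** Since $N$ is connected, any two elements of $Q$ are joined by a chain $q_0,\dots,q_n$ of successively adjacent elements. We may take $n$ even. Put $a_i=\psi(q_i)$.

For $0<i<n$, replace $q_i$ by the member of $Q_{q_i}$ over $(a_{i-1}+a_{i+1})/2$. It exists by convexity, and by $(*)$ we still have a chain. Repeat this cyclically in $i$. Each step is an orthogonal projection for the quadratic form $\sum|a_{i+1}-a_i|^2$ on the affine space of sequences with the given endpoints. The only common fixed point is the equally spaced sequence on $[a_0,a_n]$, so the sequences converge to it.

Suppose that $|a_0-a_n|<\varepsilon$. After finitely many steps every $a_i$ is within $\varepsilon$ of $a_0$. Induction using $(*)$ then gives $q_n\in Q_{q_0}$.

If $a_0=a_n$, this forces $q_0=q_n$, so the fibres are connected. In general it shows that $\Delta_x$ contains every point of $\psi(N)$ at distance less than $\varepsilon$ from $\psi(x)$. Hence $\psi(N)$ is closed and $\psi$ is open onto it.

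Finally, for arbitrary endpoints, $a_{n/2}$ tends to their midpoint. So the closed set $\psi(N)$ is convex. ∎

## 6. Groups with compact Levi factor

Assume in this section that $\mathfrak s$ is compact. We prove (a), (d) and the following property.

**(O)** *If $x\in\tilde M$ and $w_i\to0$ in $W$, there are $x_i\to x$ with $J(x_i)=J(x)+w_i$ for all large $i$.*

### 6.1. An admissible compact group

The subgroup $S\subset G$ with Lie algebra $\mathfrak s$ is compact. Choose a maximal compact subgroup $K\supset S$. It is connected, and $\mathfrak k=\mathfrak s\oplus(\mathfrak k\cap\mathfrak r)$, with the second summand central in $\mathfrak k$. Put
$$\mathfrak c=\mathfrak s+\sum_{m\in M}\mathfrak k\cap\mathfrak g_m .$$
This is the Lie algebra of a compact connected group $C$, since $C/S$ is a finite product of subtori of the torus $K/S$. Every $G_m$ is conjugate into $K$, so every $\mathfrak g_m$ is conjugate into $\mathfrak c$. In particular $\mathfrak z\subset\mathfrak c$.

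Split the coadjoint $C$-module as $\mathfrak g^*=V_0\oplus V_1$, where $V_0$ is trivial and $V_1$ has no trivial summand. The affine action of $\mathfrak c$ on $V_1$ has a fixed point, because $H^1(\mathfrak c,V_1)=0$. On $V_0$ the action is by translations. These vanish for $\mathfrak s$, and also for each $\mathfrak k\cap\mathfrak g_m$, which fixes a value of $J$. So $\mathfrak c$ is admissible, and we apply §4 to it.

The kernel of the covering of $C$ inside $\tilde G$ acts on $\tilde M$ by deck transformations. It acts on $\mathfrak g^*$ by the corresponding translations. Since it fixes $0$, these are trivial. Thus $C$ itself acts on $\tilde M$.

### 6.2. A new Hamiltonian action

Put $\Psi=\Phi\circ J:\tilde M\to\mathfrak c^*$. For $\xi\in\mathfrak c$, the Hamiltonian vector field of $\langle\Psi,\xi\rangle$ is $\tilde R$-invariant. By Lemma 5(3), it equals $\xi_{\tilde M}$ on $J^{-1}(\Sigma)$. This set is $C$-invariant and meets every $\tilde R$-orbit. So the flow is $rx\mapsto r\exp(t\xi)x$, for $r\in\tilde R$ and $x\in J^{-1}(\Sigma)$. It follows that
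$$k*(rx)=r(kx)\qquad(k\in C)$$
is a well defined smooth Hamiltonian action of $C$, with equivariant momentum map $\Psi$.

Fix a closed Weyl chamber in $\mathfrak c^*$. Let $\kappa(\mu)$ be the point of the chamber conjugate to $\Phi(\mu)$, and put $\psi=\kappa\circ J$.

We use the local convexity theorem of Sjamaar and Knop [Kn, Theorems 2.2 and 5.1]. It says that any Hamiltonian manifold of a compact connected group is covered by charts $U$ for its chamber valued momentum map $\psi$, with each $\psi(U)$ open in a polyhedral cone.

The map $\psi$ is $\tilde G$-invariant, and $\psi(hx)=\psi(x)+h|_{\mathfrak c}$ for $h\in\mathcal H$. Apply Lemma 6 with the lift of a $G$-invariant metric and $\Gamma=\tilde G\times\mathcal H$. We obtain:

**(7)** *The set $\Delta=\psi(\tilde M)$ is closed, convex and locally polyhedral, and $\psi:\tilde M\to\Delta$ is open with connected fibres.*

The convex hull of $\mathcal H$ is $W$, so $\Delta+W|_{\mathfrak c}=\Delta$.

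### 6.3. Lifting translations

Let $w\in E=(\mathfrak c+\mathfrak n)^\circ$. It annihilates $[\mathfrak g,\mathfrak g]$, so it is coadjoint invariant, and hence it annihilates every $\mathfrak g_m$. It therefore defines an invariant one-form on each $G/G_m$.

Pull these forms back to invariant tubes and glue them with an invariant partition of unity. This gives an invariant one-form $\theta_w$ on $M$ with $\theta_w(\xi_M)=\langle w,\xi\rangle$. The vector field $X_w$ defined by $\omega(\cdot,X_w)=\theta_w$ is invariant, hence complete by cocompactness. Its lifted flow translates $J$ by $tw$.

Let $A=\tilde G\times E$ act on $\mathfrak g^*$ by $(g,w)\mu=g\mu+w$. Compose the action of $g$ with the flows belonging to a fixed ordered basis of $E$. We obtain diffeomorphisms $T_a$ of $\tilde M$, depending smoothly on $a\in A$, such that
$$T_e=\mathrm{id},\qquad J\circ T_a=a\cdot J. \tag{8}$$
They need not form an action.

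**Lemma 7.** *The nonempty fibres of $\kappa$ are the $A$-orbits in $\Omega$. These orbits are embedded, and their stabilizers are connected.*

*Proof.* The map $\kappa$ is $A$-invariant. Given two points with the same value of $\kappa$, use $\tilde S$ to make their values of $\Phi$ equal, and then use $\tilde R$ to move them into $\Sigma$. They now agree on $\mathfrak c\supset\mathfrak z$, and hence on $\mathfrak n$. So they differ by an element of $E$. The orbits are therefore closed in $\Omega$, and hence embedded.

Suppose that $(rs,w)$ fixes $\mu=\nu(c)+\lambda\in\Sigma$, where $r\in\tilde R$ and $s\in\tilde S$. Then $s$ fixes $\Phi(\mu)$. The difference $s\mu-\mu=s\lambda-\lambda$ thus vanishes on $\mathfrak s$. It also vanishes on $\mathfrak r$, since $\tilde S$ acts trivially on $\mathfrak r/\mathfrak n$. So $s\mu=\mu$, $r\in R_c$ and $w=\mu-r\mu$.

Conversely, by (6), all such elements fix $\mu$. The stabilizer is thus a continuous image of $R_c\times\tilde S_{\Phi(\mu)}$. This is connected, because coadjoint stabilizers of compact connected groups are connected. ∎

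By (8) and Lemma 7, $J(\tilde M)=\kappa^{-1}(\Delta)$. In particular $J(\tilde M)$ is $W$-invariant.

### 6.4. Proofs of (a), (O) and (d)

**(a).** Let $\mu\in J(\tilde M)$. The set $J^{-1}(A\mu)$ is a fibre of $\psi$, so it is connected by (7).

Let $f$ be a locally constant function on $J^{-1}(\mu)$. For $y\in J^{-1}(A\mu)$ put $\bar f(y)=f(T_a^{-1}y)$, where $a\mu=J(y)$. The possible $a$ form a connected set by Lemma 7, so $\bar f$ is well defined. It extends $f$. It is locally constant, because $A\to A\mu$ has local sections. Hence $f$ is constant.

**(O).** By (7) there are $y_i\to x$ with $\psi(y_i)=\psi(x)+w_i|_{\mathfrak c}$. By Lemma 7, the points $J(y_i)-w_i$ lie in the embedded orbit $AJ(x)$, and they tend to $J(x)$. Choose $a_i\to e$ with $a_i(J(y_i)-w_i)=J(x)$, and put $x_i=T_{a_i}y_i$.

**(d).** We first show that
$$E\subset D_c+W\qquad\text{for all }c\in z(M). \tag{9}$$
On $\{\mu:\mu|_{\mathfrak z}=c\}$ consider the continuous map
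$$r(\nu(c)+\lambda)\longmapsto[\lambda]\in\mathfrak n^\circ/(D_c+W+\mathfrak r^\circ).$$
It is well defined and $\tilde G\times W$-invariant. Its composite with $J$ descends to the compact space $z^{-1}(c)/G$, so the composite has bounded image. By (8), that image is invariant under translation by $E$. Hence $E\subset D_c+W+\mathfrak r^\circ$. Since $E$, $D_c$ and $W$ annihilate $\mathfrak s$, this gives (9).

By (9) and Lemma 7, $\kappa$ identifies the set of $\tilde G\times W$-orbits in $J(\tilde M)$ with $\Delta/(W|_{\mathfrak c})$. Realize this quotient as the intersection $\Delta_0$ of $\Delta$ with a linear complement of $W|_{\mathfrak c}$. It is convex and locally polyhedral. It is compact, being a continuous image of $M/G$. So it is a polytope.

The image of the restriction map $\nu(\mathfrak z^*)+\mathfrak n^\circ\to\mathfrak c^*$ contains $\Delta$. Let $\ell$ be a linear right inverse on that image. Then $\ell(\Delta_0)\subset\Sigma$, and $\kappa\circ\ell$ is the identity on $\Delta_0$. Thus $\ell(\Delta_0)$ is the required polytope, with $Y=M$.

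## 7. Arbitrary Levi factor

Now apply §4 with $\mathfrak c=\mathfrak s\oplus\mathfrak z$. Identify $\mathfrak r^\circ\cong\mathfrak s^*\cong\mathfrak s$ by the Killing form, and put $\varphi(\mu)=\Phi(\mu)|_{\mathfrak s}\in\mathfrak s$. By Lemma 5,
$$\varphi(\mu+v+w)=\varphi(\mu)+v\qquad(v\in\mathfrak r^\circ,\ w\in W). \tag{10}$$
So $\varphi\circ J$ descends to a $\pi$-equivariant map $\phi:M\to\mathfrak s$.

**Lemma 8.** *Let $m\in M$ and $\mathfrak l=\pi(\mathfrak g_m)\subset\mathfrak s$.*

1. *The image of $d\phi_m$ contains $\mathfrak l^\perp$.*
2. *If $v\in\mathfrak s$ commutes with $\mathfrak l$ and $\operatorname{ad}v$ has real spectrum, then $\phi(m)+tv\in\phi(M)$ for all small $t$.*

*Proof.* Part 1 follows from (1) and (10).

For part 2, let $\xi\in\mathfrak l$. The operator $\operatorname{ad}v\operatorname{ad}\xi$ has imaginary spectrum and real trace, so its trace is zero. Thus $v$, viewed in $\mathfrak g^*$, lies in $V=(\mathfrak g_m^\circ)^{\mathfrak g_m}$.

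Choose $x\in p^{-1}(m)$, and let $N$ be the component through $x$ of the zero set of $\mathfrak g_m$ in $\tilde M$. It is a submanifold with $T_yN=(T_y\tilde M)^{\mathfrak g_m}$. The differential $dJ$ maps each $T_yN$ into $V$. It maps $T_xN$ onto $V$, by (1) and averaging. So $J(N)$ contains a neighbourhood of $J(x)$ in $J(x)+V$. Now use (10). ∎

**Proposition 9.** *For each $u\in\phi(M)$ there is a Cartan decomposition $\mathfrak s=\mathfrak k_s\oplus\mathfrak p$ such that $u\in\mathfrak k_s$ and $\operatorname{ad}u$ is invertible on $\mathfrak p$.*

*Proof.* Let $\operatorname{hyp}(u)$ be the largest absolute value of the real part of an eigenvalue of $\operatorname{ad}u$. The function $\operatorname{hyp}\circ\phi$ is continuous and invariant, so it has a maximum, say at $m$.

Write $u=\phi(m)=u_e+u_h+u_n$ for the decomposition into commuting elliptic, hyperbolic and nilpotent parts. Each part commutes with $\mathfrak l$. By Lemma 8(2), $u+tu_h\in\phi(M)$ for small $t>0$. Since $\operatorname{hyp}(u+tu_h)=(1+t)\operatorname{hyp}(u)$, we conclude that
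$$\operatorname{hyp}\circ\phi\equiv0. \tag{11}$$

Now let $m$ be arbitrary, so that $u=\phi(m)=u_e+u_n$. The algebra $\mathfrak l+\mathbb Ru_e$ generates a relatively compact subgroup of $\operatorname{Int}\mathfrak s$. So it lies in $\mathfrak k_s$ for some Cartan decomposition. Its centralizer is stable under the Cartan involution, hence reductive in $\mathfrak s$.

If $u_n\neq0$, the Jacobson–Morozov theorem gives an $\mathfrak{sl}_2$-triple $(u_n,H,f)$ in this centralizer. For $t>0$, the element $u_n+tf$ is nonzero and hyperbolic, and it commutes with $u_e$. So $\operatorname{hyp}(u+tf)>0$. This contradicts Lemma 8(2) and (11). Hence $u=u_e\in\mathfrak k_s$.

Finally, suppose that $0\ne v\in\mathfrak p$ commutes with $u$. By Lemma 8(1), there is a curve with $\phi(m_t)=u+tv+o(t)$. The operator $\operatorname{ad}(u+tv)$ is normal for the Cartan inner product. Each eigenvalue of a normal $n\times n$ matrix lies within $2n\|P\|$ of an eigenvalue of its perturbation by $P$, by the Bauer–Fike theorem and continuity of eigenvalues. Therefore
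$$\operatorname{hyp}(\phi(m_t))\ge t\operatorname{hyp}(v)-o(t)>0$$
for small $t>0$, contradicting (11). ∎

We can now use Weinstein's cross-section argument. Fix the Cartan decomposition that defines $G'$, so that $\mathfrak g'=\mathfrak r+\mathfrak k_s$. The elements described in Proposition 9 form an open subset of $\mathfrak s$. Each has a unique zero on the symmetric space $G/G'$, and this zero is nondegenerate and depends smoothly and equivariantly on the element [We, §2]. We obtain an equivariant map $M\to G/G'$, and so
$$M=G\times_{G'}Y,\qquad Y=\phi^{-1}(\mathfrak k_s).$$

The space $G/G'$ is contractible. So $G'$, its preimage in $\tilde G$, and $Y$ are connected, and $\pi_1(Y)=\pi_1(M)$. The group $G'$ acts properly and cocompactly on $Y$, and it has compact Levi factor. It is unimodular, since it acts with determinant one on both $\mathfrak g$ and $\mathfrak g/\mathfrak g'\cong\mathfrak p$.

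Next we check that $Y$ is symplectic. It is the zero set of the functions $\phi^v=\langle\phi,v\rangle$, $v\in\mathfrak p$. By the chain rule and (10), $d\phi^v_m=\langle\alpha_m,\xi\rangle$ for some $\xi\in v+\mathfrak r$. So the Hamiltonian vector of $\phi^v$ at $m$ is $\xi_M(m)$, and $d\phi(\xi_M(m))=[v,\phi(m)]$. Up to an overall sign,
$$\{\phi^v,\phi^{v'}\}(m)=\langle[v,\phi(m)],v'\rangle .$$
For $m\in Y$ this form is nondegenerate on $\mathfrak p$. Hence $Y$ is symplectic, and §6 applies to $(G',Y)$.

Restriction to $\mathfrak g'$ is injective on $W$, because $W\subset\mathfrak s^\circ$ and $\mathfrak r\subset\mathfrak g'$. Thus $\tilde Y=p^{-1}Y$ is the holonomy cover for $(G',Y)$, and its momentum map is $J|_{\mathfrak g'}$.

The kernel of $\mathfrak g^*\to\mathfrak g'^*$ is $\mathfrak p\subset\mathfrak r^\circ$. By (10), restriction is therefore injective on the $W$-invariant set $\varphi^{-1}(\mathfrak k_s)$, whose preimage under $J$ is $\tilde Y$. So (a) and (O) for $(G',Y)$ give (a) and (O) for $J$ at points of $\tilde Y$. They also give $W$-invariance of $J(\tilde Y)$. By $\tilde G$-equivariance, all three statements extend to $\tilde M$.

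Every $\tilde G\times W$-orbit in $J(\tilde M)$ meets $J(\tilde Y)$. An element of $\tilde G$ that carries a point of $J(\tilde Y)$ into $J(\tilde Y)$ lies over $G'$, by uniqueness of the zero on $G/G'$. So the two orbit spaces coincide, and (d) follows from §6.

This proves (a), (d) and (O) in general.

## 8. The reduced spaces

**Proof of (b).** Let $m=p(x)\in\mathbf K^{-1}([\mu])$, so that $J(x)=\mu+h$ with $h\in\overline{\mathcal H}$. Choose $h_i\in\mathcal H$ with $h_i\to h$. By (O), there are $x_i\to x$ with $J(x_i)=\mu+h_i$. The points $p(x_i)$ lie in $p(J^{-1}(\mu))$ and tend to $m$. This proves density, and connectedness follows from (a).

**Proof of (c).** By (a) and (b), the space $X=J^{-1}(\mu)/\hat G_\mu$ is connected, and the continuous map $X\to M^{[\mu]}$ has dense image.

We use two standard facts of singular reduction.

* For a proper action with a momentum map, not necessarily equivariant, the reduced space is stratified by the components of the orbit type pieces. It is locally isomorphic, as a stratified space, to the reduction at zero of a unitary representation of a compact group. The sets $J^{-1}(\mu)\cap\tilde M_H$ map submersively onto the pieces. See [BL] and [OR3, Chapter 8].
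* Such a linear model has a connected open dense stratum [SL, §5]. By radial rescaling, the same holds in each ball about the origin.

So every point of $X$ has a neighbourhood in which one stratum is open and dense. The closures of the open strata are therefore disjoint open sets that cover $X$. Since $X$ is connected, one stratum is dense.

By §2, the components of $J^{-1}(\mu)\cap\tilde M_H$ are lifts of leaves $L_\rho$. Their images in a stratum are open, and any two images are equal or disjoint. So the dense stratum is the image of a single lifted leaf. The corresponding $M_\rho$ is dense in $M^{[\mu]}$.

**Proof of (e).** For a free action, $\phi$ is a submersion by Lemma 8(1). The invariant function $\langle\phi,\phi\rangle$ attains its maximum and its minimum. Both are zero, because $0$ is the only critical point of the Killing quadratic form. This form thus vanishes on the open set $\phi(M)$, which forces $\mathfrak s=0$.

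In §6 we now have $\mathfrak c=0$ and $\Omega=\mathfrak g^*$. By Lemma 7, $A$ is transitive on $\mathfrak g^*$. Local sections and (8) show that $J$ is a surjective fibre bundle.

The maps $T_a$ descend to $M$ and cover a transitive action on $\mathfrak g^*/\overline{\mathcal H}$. So $\mathbf K$ is a surjective fibre bundle as well.

By (a), the leaves $L_\rho$ are exactly the sets $p(J^{-1}(\mu))$. The descended maps $T_a$ are $G$-equivariant up to an inner automorphism. They permute the leaves transitively, and likewise the fibres of $\mathbf K$. This gives the stated diffeomorphisms.

By (b), each $L_\rho$ is dense in its fibre of $\mathbf K$. So each $M_\rho$, that is, each symplectic leaf [OR1], is dense in its space $M^{[\mu]}$. Finally, a continuous conserved function is constant on each $L_\rho$, and hence on each fibre of $\mathbf K$. ∎

## 9. The hypotheses

**Unimodularity cannot be dropped.** Let $G=\mathbb R\ltimes\mathbb R^2$, with product $(t,x)(t',x')=(t+t',x+e^tx')$. Let it act by left translation on $M=G\times(\mathbb R/2\pi\mathbb Z)$, and write $u$ for the angular coordinate. Put
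$$P=e^{-t}(\cos2u,\sin2u),\qquad \omega=-d(P\cdot dx).$$
The form $P\cdot dx$ is invariant. The form $\omega$ is symplectic, since $(x,P)$ is a double covering of $T^*\mathbb R^2$ minus the zero section. The action is free, proper and cocompact, with $\mathcal H=0$ and $\mathbf K=J=(P\cdot x,P)$. Every nonempty reduced space consists of two points $\{u,u+\pi\}\subset M/G$. It is disconnected and has no dense leaf.

**Cocompactness cannot be dropped.** Without it, momentum fibres can be disconnected even for free Hamiltonian torus actions [Kn, §3, Example 1].

**Disconnected groups.** I make no claim for groups with infinitely many components. Let $B$ be a closed affine $n$-manifold with parallel volume. The unimodular group $\pi_1(B)\ltimes(\mathbb R^n)^*$ acts freely, properly and cocompactly on $T^*\tilde B$, and its momentum map is, up to sign, the developing map. So extending Theorem 1(e)'s fibre bundle assertion to such groups would imply the Markus conjecture that $B$ is complete.
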